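# Many-body Dynamical Delocalization without Threshold in a Kicked 1D Bose Gas

Claude

*Autonomous unpublished manuscript*

**A periodically kicked one-dimensional Bose gas stops absorbing energy when its interactions are either absent or infinitely strong. Between these limits, experiments have found both saturation and sub-diffusive heating, and neither the heating exponent nor the existence of a threshold is settled. Here we derive the kinetic equation of the weakly kicked dilute gas at arbitrary interaction strength, and prove that its energy grows as $t^{2/3}$, up to logarithms, with no threshold. For the exact Lieb-Liniger dynamics we prove that, at typical long kick periods and large atom number, all but countably many interaction strengths restore classical diffusion, however small the pulse area.**

In the quantum kicked rotor (QKR), interference halts the diffusive energy growth of the classical rotor. This dynamical localization corresponds to Anderson localization on a momentum space lattice with pseudo-random site energies [1]. It has been proved for weak kicks and typical parameters [2], and at all couplings for a nearest-neighbor version of the lattice [3].

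The effect of contact interactions remains disputed. See Toh *et al.* [4] observed delocalization in a weakly interacting 1D gas, with energy growing as $t^\alpha$ and $\alpha\approx0.5$–$0.7$. Their mean-field theory gave a critical kick strength but failed near it, and they left open the universality of $\alpha$ and the strongly interacting regime. Sub-diffusion was also seen in 3D [5]. Simplified mean-field models give $\alpha=2/5$, $1/2$ or $1/3$ [6,7], while Gross-Pitaevskii simulations show no universal value [8]. In contrast, persistent localization has been predicted [9–11] and observed over about a thousand kicks [12] in the Lieb-Liniger gas. The closest theoretical works map $N$ kicked bosons to an $N$-dimensional Anderson model, treating the Bethe energies as pseudo-random [13,14] (see also [15]). Olsen *et al.* [13] find a transition numerically for $N=3$ and leave large $N$ open.

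Here we treat the many-atom gas analytically in two regimes. At any fixed kick period we determine the asymptotic exponent within kinetic theory. At long periods we prove delocalization directly from the many-body Schrödinger equation, after showing that the Bethe energies do supply independent random phases.

We consider $N$ bosons on a ring of length $L=2\pi\ell$, with $\ell$ an integer, in the dimensionless coordinate $\theta=2k_Lz$ of Ref. [4]. One period of the evolution is

$$
U=e^{-i\hbar_eH/2}\,e^{i\kappa R},\qquad R=\sum_i\cos\theta_i,\qquad H=-\sum_i\partial_i^2+2c\sum_{i<l}\delta(\theta_i-\theta_l). \tag{1}
$$

The effective Planck constant $\hbar_e=8\omega_{\rm rec}T$ is proportional to the period $T$. In terms of the parameters $K$ and $g$ of Ref. [4], the pulse area is $\kappa=K/\hbar_e$ and the coupling is $c=g/\hbar_e^2$. Both are independent of $T$. We take $\kappa>0$ and $0<c<\infty$, and write $E(t)=\langle H\rangle/N$ for the energy per atom after $t$ kicks, in units of $4E_{\rm rec}$.

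We begin with a homogeneous non-degenerate gas of density $\bar n$ at fixed period. Without kicks, a binary collision leaves the pair of rapidities $k_1,k_2$ unchanged. Weak kicks open the channels

$$
k_3+k_4=k_1+k_2+\sigma,\qquad k_3^2+k_4^2=k_1^2+k_2^2+\nu\Omega, \tag{2}
$$

with $\sigma=\pm1$, integer $\nu$, and $\Omega=4\pi/\hbar_e$. The golden rule, applied to the exact two-body states (see Methods), gives a Floquet-Boltzmann equation [16] for the normalized distribution $f(k,t)$:

$$
\partial_tf_1=\bar n\int dk_2\sum_{\sigma,\nu}v\,\Gamma\,(f_3f_4-f_1f_2), \tag{3}
$$

$$
\Gamma=\frac{16\kappa^2}{\hbar_e}\,\frac{c^2\,vv'}{(v^2+c^2)(v'^2+c^2)\,\Xi},\qquad \Xi=(\Delta_+\Delta_-)^2+\eta^2(1+v+v')^2. \tag{4}
$$

Here $f_i=f(k_i,t)$, $v=|k_1-k_2|$, $v'=|k_3-k_4|$ and $\Delta_\pm=[(v\pm1)^2-v'^2]/2$. The width $\eta>0$ rounds off single-atom resonances, and its value does not affect the exponent.

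**Result 1.** *Let $f$ solve Eq. (3) for any positive $\bar n,\kappa,c,\hbar_e,\eta$, with finite initial energy and entropy, and let $E=\int k^2f\,dk$. There is a constant $C$ such that, for all large $t$,*

$$
\frac{t^{2/3}}{(\ln t)^{8}}\le E(s)\le C\,t^{2/3}(\ln t)^{4/3}. \tag{5}
$$

*The upper bound holds for every $s\in[0,t]$. The lower bound holds outside a fraction $C/(\ln t)^2$ of that interval.*

The kinetic equation therefore has no localized phase, and $\alpha=2/3$ for all parameters. The same exponent has been reported at a tuned critical point, for three atoms [13] and for a 3D gas [17], where it was attributed to three-dimensional Anderson scaling. Here it needs no tuning.

The exponent has a simple interpretation. A collision displaces an atom relative to the kicking lattice, and so acts as phase noise, which destroys localization [18]. For $v\gg1$ and away from resonances, Eq. (4) gives a total rate proportional to $\kappa^2c^2v/(c^2+v^2)^2$. This falls as $v^{-3}$, so at late times only partners nearby in momentum matter. A distribution of width $w$ then has a diffusion constant proportional to $1/w$, and $w^2\sim t/w$ gives $E\sim t^{2/3}$. The rate vanishes as $c^2$ at weak coupling and as $c^{-2}$ at strong coupling, so a long prethermal plateau precedes the heating in both limits.

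We next dispense with the kinetic approximation. The eigenstates of $H$ are labeled by distinct Bethe numbers $I_i\in\mathbb Z+(N+1)/2$ through

$$
Lk_i=2\pi I_i-2\sum_l\arctan\frac{k_i-k_l}{c}, \tag{6}
$$

and have energy $\mathcal E=\sum_ik_i^2$ [19]. We put two states in the same *class* if they are related by a boost or reflection, $I_i\to\pm I_i+b$ with integer $b$. Energies within a class differ by integer multiples of $1/\ell^2$. For generic $c$ there are no other rational relations.

**Result 2.** *There is a countable set $\mathcal C$ such that, for $c\notin\mathcal C$ and all $N\ge2$ and $\ell$, the number $1$ and the energies of any finite collection of Bethe states from distinct classes are linearly independent over the rationals.*

Now fix any $\hbar_0>0$, for example the value $5.26$ of Ref. [4], and lengthen the period by whole revival times:

$$
\hbar_e=\hbar_0+4\pi\ell^2j,\qquad j=0,1,2,\dots \tag{7}
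$$

For $c=0$ and $c=\infty$ this changes $U$ only by a global phase, so these gases are exactly as localized at every $j$ as at $j=0$. At finite coupling the behavior is different.

**Result 3.** *Fix $\kappa>0$ and $\bar E>0$. For all $N\ge N_0(\kappa,\bar E)$ and $c\notin\mathcal C$, the following hold.*

*(a) Let $\ell$ be coprime to $N$, and start from any Bethe state with $E(0)\le\bar E$. For all $j$ outside a set of upper density at most $1/\ln N$,*

$$
\Big|E(t)-E(0)-\frac{\kappa^2t}{2}\Big|\le\frac1{\ln N}\qquad\text{for all }t\le\frac{\ln N}{200\ln\ln N}. \tag{8}
$$

*(b) Let $\ell>N$, start from the ground state $\{I_i^0\}$, and let $c\ge c_0(N,\ell,\kappa,\hbar_0)$. There is $a=a(\kappa)>0$ such that, for all $t\le e^{aN}$, the $j$-averaged distribution of Bethe numbers is within total variation distance $e^{-aN}$ of that of $\{I_i^0+\ell x_i(t)\}$. Here the $x_i$ are independent random walks from $0$, with step probabilities $J_q(\kappa)^2$, $q\in\mathbb Z$. The averaged energy per atom is at least $\kappa^2t/4$.*

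The slope $\kappa^2/2$ is that of a classical rotor with uncorrelated kicks. Part (a) covers the ground state at any fixed density, from the mean-field regime to strong coupling. Part (b) shows that an arbitrarily small departure from the Tonks-Girardeau limit lets the energy per atom become exponentially large in $N$.

These results have definite limits. Result 1 is a theorem about Eq. (3), which itself rests on the approximations stated in Methods. The exponents of Ref. [4] are close to $2/3$, but they were measured in a trapped degenerate gas and do not test the asymptotic law. Result 3 involves no approximation, but it is asymptotic in $N$, and the average over $j$ is taken at fixed $N$ with no bound on the periods needed. A proof of unbounded heating for the exact dynamics at fixed period remains open. A dilute thermal gas in a flat-bottom trap [12] would allow direct tests of the exponent and of the rate in Eq. (4).

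## Methods

*Drive-assisted collisions.* For two atoms, let $X=(\theta_1+\theta_2)/2$, $r=\theta_1-\theta_2$ and $P=k_1+k_2$. The eigenstates are

$$
e^{iPX}\psi_v(r),\qquad \psi_v=\cos(v|r|/2+\delta_v),\qquad\tan\delta_v=-c/v,
$$

with energy $(P^2+v^2)/2$. The kick potential $R=2\cos X\cos(r/2)$ changes $P$ by $\pm1$. On a long ring its matrix element is $2\mathcal M/L$, where $\mathcal M=\int\psi_{v'}\psi_v\cos(r/2)\,dr$.

We use the Abel-summed integral $\int_0^\infty\cos(px+\beta)\cos x\,dx=-p\sin\beta/(p^2-1)$, together with

$$
\sin(\delta_v\mp\delta_{v'})=\pm\frac{c(v\mp v')}{\mathcal N},\qquad \mathcal N^2=(v^2+c^2)(v'^2+c^2).
$$

This gives

$$
\mathcal M=\frac{2c}{\mathcal N}\left[\frac{(v+v')^2}{(v+v')^2-1}-\frac{(v-v')^2}{(v-v')^2-1}\right]=-\frac{2c\,vv'}{\mathcal N\,\Delta_+\Delta_-}.
$$

This is a two-body density form factor [20], and its $v'^{-4}$ tail is known from work on two kicked bosons [21].

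To lowest order in $\kappa$, the transition probability per kick is $\kappa^2(2\mathcal M/L)^2\,\Omega\sum_\nu\delta(\mathcal E'-\mathcal E-\nu\Omega)$. The density of final states is $L\,dv'/4\pi$. Each channel thus has rate $\kappa^2\Omega\mathcal M^2/(\pi Lv')=v\Gamma/L$, with $\Gamma$ given by Eq. (4) at $\eta=0$.

*Approximations in the kinetic equation.* The poles $\Delta_\pm=0$ occur when one atom alone is resonant with a harmonic of the drive. It then performs Rabi oscillations, which belong to the non-interacting motion and saturate the pole at a detuning of order $\kappa/\hbar_e$. We model this saturation by the $\eta$ term, which preserves the symmetry of $\Gamma$ under $v\leftrightarrow v'$. Summing over partners gives Eq. (3). As usual, this assumes weak kicks, binary collisions, uncorrelated incoming atoms, and small occupation numbers $2\pi\bar nf\ll1$.

# Supplementary Materials

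## I. Sub-diffusion at Fixed Period

We prove Result 1 by adapting Nash's entropy and moment method [22] to the space of pairs. In this section, constants implied by $\lesssim$ and $O(\cdot)$ may depend on the parameters and the initial data.

*Bounds on the collision rate.*—Describe a pair by $P$ and $u=v^2/2$. A collision is the map

$$
(P,u)\to(P+\sigma,\;u+\nu\Omega-\sigma P-\tfrac12),
$$

which preserves $dP\,du=v\,dP\,dv$. Let $\Delta\le\tilde\Delta$ be the two numbers $|\Delta_\pm|$. From $\Delta_\pm=u-u'\pm v+1/2$ we obtain

$$
v\le\tilde\Delta\le\Delta+2v,\qquad|\nu\Omega|\le|P|+1+\tilde\Delta,\qquad v\le1+v'+\sqrt{2\Delta}.
$$

We also have $\Xi\gtrsim(1+\Delta)^2(1+\tilde\Delta)^2$, using the first term of $\Xi$ if $\Delta\ge1$ and the second otherwise. With $\hat v=\min(v,1)$, it follows that

$$
v\Gamma\lesssim\frac{\hat v^2}{(1+v')\,\Xi}\lesssim\frac{\hat v^2}{(1+v)(1+\Delta)^{3/2}(1+\tilde\Delta)^2}.
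$$

Each $\Delta_\pm$ runs through an arithmetic progression of step $\Omega$ as $\nu$ varies, so $\sum_\nu(1+\Delta)^{-3/2}\lesssim1$. Therefore

$$
\sum_{\sigma,\nu}v\Gamma\lesssim1,\qquad\sum_{\sigma,\nu}v\Gamma\,(\nu\Omega)^2\lesssim\frac{\hat v^2(1+k_1^2+k_2^2)}{(1+v)^3}. \tag{S1}
$$

With these bounds, Picard iteration gives a unique global nonnegative solution of finite energy.

*Entropy and energy balance.*—Let $S=-\int f\ln f$, $G=\sqrt{f_1f_2}$, $G'=\sqrt{f_3f_4}$, and

$$
\mathcal D=\sum_{\sigma,\nu}\int\Gamma\,(G-G')^2\,dP\,du,\qquad\mathcal A=\sum_{\sigma,\nu}\int\Gamma\,G^2(\nu\Omega)^2\,dP\,du.
$$

Symmetrizing Eq. (3) over a collision and its inverse gives

$$
\frac d{dt}\int\varphi f=\frac{\bar n}4\sum_{\sigma,\nu}\int\Gamma\,(G^2-G'^2)(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,dP\,du.
$$

The usual H-theorem, with $(G^2-G'^2)\ln(G^2/G'^2)\ge4(G-G')^2$, yields

$$
S(0)+\bar n\int_0^t\mathcal D\,ds\le S(t)\le\tfrac12\ln[2\pi eE(t)]. \tag{S2}
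$$

Taking $\varphi=k^2$ and applying Cauchy-Schwarz gives $|\dot E|\lesssim\sqrt{\mathcal D\mathcal A}$.

*A chain of collisions.*—For integers $a,b$, let $Q=[a,a+1)\times[b,b+1)$ and $r=1+|a-b|$, and define

$$
F_a=\int_a^{a+1}f\,dk,\qquad\mu_{ab}=\int_Q\hat v^2f_1f_2\,dk_1dk_2\le F_aF_b.
$$

The central estimate is

$$
\sqrt{\mu_{ab}}\lesssim r\,\mathcal D^{1/3}. \tag{S3}
$$

To prove it, regard $Q$ as a region of the $(P,u)$ plane, on which $r\hat v/3\le v\le r$. We transport $Q$ by successive collisions with $\sigma=+1$. Set $\Phi_i(P,u)=(P+i,u_i)$, where $u_0=u$ and, for $i\ge1$,

$$
u_i\equiv u-iP-i^2/2\pmod\Omega,\qquad u_i-u\in\begin{cases}[\Omega,2\Omega),&i\text{ even},\\ [r+\Omega,r+2\Omega),&i\text{ odd}.\end{cases}
$$

The difference $u_i-u$ depends only on $P$, so $\Phi_i$ is injective and preserves area.

For $i\ge1$ we have $v_i=r+O(1)$ and $v_i\ge\sqrt{2\Omega}$. In a step from even $i$ we have $\Delta_+=O(1)$, and in a step from odd $i$ we have $\Delta_-=O(1)$. Hence $\Xi\lesssim r^2$ and $\Gamma\gtrsim\hat v/r^4$ at every step, where $\hat v$ refers to the starting point.

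Define $h_i^2=\int_Q\hat v\,(G\circ\Phi_i)^2\,dP\,du$, so that $h_0^2\gtrsim r\mu_{ab}$. The sets $\Phi_i(Q)$ have bounded overlap, and the triangle inequality in $L^2$ gives

$$
Y\equiv\sum_{i\ge0}(h_{i+1}-h_i)^2\lesssim r^4\mathcal D.
$$

The two rapidities in $\Phi_i(Q)$ lie within $O(1)$ of $a+i/2$ and $b+i/2$. Thus $h_i/\sqrt r$ is at most a constant times the mass of $f$ near these points, and $\sum_ih_i\lesssim\sqrt r$.

Finally, $|h_i-h_0|\le\sqrt{iY}$, so $h_i\ge h_0/2$ for all $i\le h_0^2/4Y$. Therefore $h_0^3\le8Y\sum_ih_i\lesssim r^{9/2}\mathcal D$, which proves (S3).

*Upper bound.*—Insert $1+a^2+b^2\le2|ab|+r^2$ and $\mu_{ab}\lesssim r\mathcal D^{1/3}\sqrt{F_aF_b}$ into (S1):

$$
\mathcal A\lesssim\mathcal D^{1/3}\sum_{a,b}\frac{|ab|\sqrt{F_aF_b}}{r^2}+\sum_{a,b}\frac{F_aF_b}r\lesssim\mathcal D^{1/3}(1+E)+1.
$$

Hence $|\dot E|\lesssim\mathcal D^{2/3}\sqrt{1+E}+\mathcal D^{1/2}$. Let $E_*=2+\max_{s\le t}E(s)$. Hölder's inequality and (S2) give

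$$
E_*\lesssim1+E_*^{1/2}t^{1/3}(\ln E_*)^{2/3}+(t\ln E_*)^{1/2}.
$$

This implies first $\ln E_*\lesssim\ln t$, and then the upper bound in Eq. (5). In particular, $\int_0^t\mathcal D\,ds\lesssim\ln t$.

*Lower bound.*—We show that, for large $w$,

$$
E\le w^2\quad\Longrightarrow\quad\mathcal D\gtrsim w^{-3}(\ln w)^{-9}. \tag{S4}
$$

Otherwise (S3) gives $\sqrt{\mu_{ab}}\le r\delta$ for all $a,b$, with $\delta=1/(w\ln^3w)$. Put $w'=w\ln w$. The mass at $|k|>w'$ is at most $1/\ln^2w$.

Rank the cells meeting $[-w',w']$ by mass. Among the $q\ge3$ heaviest, two satisfy $2\le|a-b|\lesssim w'/q$, and for these $\mu_{ab}=F_aF_b$. The $q$th mass is therefore $O(\delta w'/q)$. All these cells except the two heaviest together hold a mass $O(\delta w'\ln w')=O(1/\ln w)$.

In each of the two heaviest cells, let $\bar k$ be the center of mass. Then

$$
2F_a\int_a^{a+1}(k-\bar k)^2f\,dk=\mu_{aa}\le\delta^2.
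$$

The mass in that cell farther than $\sqrt\delta$ from $\bar k$ is at most $\min(F_a,\delta/2F_a)\le\sqrt\delta$.

Thus all the mass, apart from a fraction $p\lesssim1/\ln w$, lies in a set of length at most $4\sqrt\delta$. Bounding the entropies of the two parts separately gives

$$
S\le\ln2+(1-p)\ln(4\sqrt\delta)+\frac p2\ln\frac{2\pi ew^2}p.
$$

The right side tends to $-\infty$ as $w\to\infty$. This contradicts $S\ge S(0)$ and proves (S4).

The time spent in $[0,t]$ with $E\le w^2$ is consequently $O(w^3\ln^9w\,\ln t)$. Choosing $w=t^{1/3}/\ln^4t$ completes the proof of Result 1.

## II. Independence of the Bethe Energies

*Known results used.*—Equations (6) are the critical point equations of a function with positive definite Hessian. They have a unique real solution, with distinct rapidities [23], and this solution is analytic in $c>0$ by the implicit function theorem. The Bethe states form an orthogonal basis [24].

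We also use Ax's theorem [25]: if analytic functions $y_1,\dots,y_q$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_q,e^{y_1},\dots,e^{y_q})$ has transcendence degree at least $q+1$ over $\mathbb C$.

*Relations among rapidities.*—Take finitely many states from distinct classes, labeled by $a$, and regard their rapidities $k_i^a$ as functions of $c$. Each state has a nonconstant rapidity, since otherwise Eq. (6) would fail for the largest one.

Choose among all the rapidities a basis $y=(y_1,\dots,y_q)$ of their rational span modulo constants. Every rapidity is a real affine function of $y$. The Bethe equations

$$
e^{iLk_i}=\prod_{l\ne i}\frac{k_i-k_l+ic}{k_i-k_l-ic}
$$

place all the exponentials $e^{iLy}$ in $\mathbb C(c,y)$. By Ax's theorem, $c,y_1,\dots,y_q$ are algebraically independent.

Suppose that $\sum_{a,i}n_i^ak_i^a$ is constant, with integers $n_i^a$. Exponentiating gives an identity of rational functions in the independent variables $c,y$. Up to sign, its factors are the irreducible polynomials $ic+x$, with $x$ a rapidity difference. Distinct functions $x$ give non-proportional factors, so each has total exponent zero:

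$$
\sum_{a,i}n_i^a\big(\#\{l:k_i^a-k_l^a\equiv x\}-\#\{l:k_i^a-k_l^a\equiv-x\}\big)=0. \tag{S5}
$$

In particular, for all real $s$,

$$
\sum_{a,i,l}n_i^a\sin[s(k_i^a-k_l^a)]=0. \tag{S6}
$$

*Distinct classes share no rapidity difference.*—Fix a value of $c$ at which an integer combination of the rapidities vanishes only if it vanishes identically. This excludes only countably many values.

Suppose two states satisfy $k_1-k_2=k_1'-k_2'=x\ne0$, for some labeling. Translate the primed set so that $k_1'=k_1$ and $k_2'=k_2$, and let $\bar k=(k_1+k_2)/2$. Equation (S6) for this relation reads

$$
2\sin\frac{sx}2\sum_l\big[\cos s(k_l-\bar k)-\cos s(k_l'-\bar k)\big]=0.
$$

So the difference of the indicator functions of the two sets is odd about $\bar k$. The same argument applies to the midpoint of any two common points.

If the sets have three or more common points, this difference is odd about two distinct points. It is then periodic with finite support, hence zero, and the sets coincide. If they have exactly two common points, oddness about $\bar k$ makes them mirror images. In both cases Eq. (6) puts the two states in the same class, a contradiction.

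*Proof of Result 2.*—Each $x$ in (S5) therefore belongs to a single state, and (S5) holds for each $a$ separately. Then $\exp(iL\sum_in_i^ak_i^a)$ is constant, and so is $\sum_in_i^ak_i^a$. Consequently, the basis $y$ splits into disjoint groups $y^a$, and the rapidities of state $a$ are affine in $y^a$ alone.

The energy $\mathcal E_a$ is a sum of squares of real affine functions of $y^a$, not all constant, so it is a nonconstant polynomial in $y^a$. Since the variables are algebraically independent, no nontrivial linear combination of the $\mathcal E_a$ is constant in $c$.

By analyticity, each rational relation among $1$ and the $\mathcal E_a$ holds for at most countably many $c$. There are countably many relations and countably many pairs $(N,\ell)$. The union of the exceptional values is the set $\mathcal C$.

## III. Exact Many-body Dynamics

*Mapping to a random model.*—Let $\Pi_a$ project onto class $a$. Under Eq. (7),

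$$
U=Z\,e^{-i\hbar_0H/2}e^{i\kappa R},\qquad Z=\sum_az_a\Pi_a,\qquad z_a=e^{-2\pi i\ell^2\mathcal E_aj}.
$$

By Result 2 and Weyl's criterion, the $j$-average of a continuous function of $(z_a)$ equals its expectation $\mathbb E$ over independent uniform phases. The same phases act at every kick, so the disorder is static, as in an Anderson model. Constants in this section depend only on $\kappa$ and $\bar E$.

*One kick spreads every Bethe state.*—Let $\psi$ be a normalized Bethe state with energy at most $MN$, where $M\ge1$. We show that the weight of $e^{i\kappa R}\psi$ at any one total momentum is at most

$$
\varepsilon^2\equiv CMN^{-2/15}. \tag{S7}
$$

For a smooth symmetric function $F$, stationarity of the energy under the unitary flow generated by $\nabla F$ gives the virial identity

$$
\langle\nabla^4F\rangle=4\int\nabla\psi^*\cdot(\mathrm{Hess}\,F)\nabla\psi+2c\sum_{i<l}\big\langle\delta(\theta_i-\theta_l)(\partial_i-\partial_l)^2F\big\rangle.
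$$

Set $\lambda=N^{1/5}$ and $\Lambda=N^{1/3}$. Take $F=\phi(R)$, with $\phi'(0)=0$ and $\phi''=w=\exp(-\sqrt{R^2+\lambda^2}/\Lambda)$. Then $|\phi'|\le\Lambda$. The terms containing $\phi''$ on the right side are nonnegative, so that side is at least $-4\Lambda MN$.

With $B=\sum_i\sin^2\theta_i$, direct differentiation gives

$$
\begin{aligned}
\nabla^4F&=w''B^2+2w'(\nabla R\cdot\nabla B-RB)+w(\nabla^2B+R^2-2B)+\phi'R\\
&=w''B^2+O(\Lambda N).
\end{aligned}
$$

Moreover, $w''\le\Lambda^{-2}-\mathbf 1_{|R|\le\lambda}/(12\lambda\Lambda)$. Combining these estimates,

$$
\langle B^2\mathbf 1_{|R|\le\lambda}\rangle\lesssim\lambda N^2/\Lambda+\lambda\Lambda^2MN\lesssim MN^{2-2/15}.
$$

The same bound holds with sines and cosines exchanged, which replaces $B$ by $N-B$. Since $B^2+(N-B)^2\ge N^2/2$, the variable $\rho=\sum_ie^{i\theta_i}$ satisfies $\Pr(|\rho|\le\lambda)\lesssim MN^{-2/15}$.

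In the expansion $e^{i\kappa R}=\sum_qi^qJ_q(\kappa|\rho|)e^{iq\arg\rho}$, the $q$th term changes the total momentum by exactly $q$. The bound $|J_q(x)|\le\min(1,x^{-1/3})$ [26] now gives (S7).

*Energy increments and truncation.*—A kick changes the energy per atom by $\kappa^2/2+\langle W\rangle$, where

$$
NW=-\kappa\sum_i\{-i\partial_i,\sin\theta_i\}-\frac{\kappa^2}2\sum_i\cos2\theta_i.
$$

We must show that $\langle W\rangle$ is small. In a state of energy $NE$, we have $\|W\psi\|\lesssim1+\sqrt E$. A kick raises $\sqrt E$ by at most $\kappa$, so $E(t)\lesssim t^2$ for $t\ge1$.

Take $M=(\ln N)^{12}$, and let $P_0$ be the initial total momentum. Let $\Pi$ project onto the finitely many Bethe states with energy at most $MN$ and momentum in $P_0+\mathbb Z$. Define

$$
V=\Pi e^{-i\hbar_0H/2}e^{i\kappa R}\Pi,\qquad\varphi_t=(ZV)^t\psi_0,\qquad O=\Pi W\Pi,\qquad X_t=\langle\varphi_t|O|\varphi_t\rangle.
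$$

Then $\|V\|\le1$, $|V_{mn}|\le\varepsilon$ and $\|O\|\lesssim\sqrt M$. For the exact state $\psi_t$, telescoping and Markov's inequality give

$$
\|\psi_t-\varphi_t\|\le\sum_{s\le t}\|(1-\Pi)\psi_s\|\lesssim t^2/\sqrt M.
$$

The energy bound also holds for $\varphi_t$, so

$$
\Big|E(t)-E(0)-\frac{\kappa^2t}2-\sum_{s<t}X_s\Big|\lesssim\frac{t^4}{\sqrt M}. \tag{S8}
$$

Retained states have $|P|\le N\sqrt M$. A boost changes $P$ by $Nb/\ell$. Since $N$ and $\ell$ are coprime, this is an integer only if it is a multiple of $N$. Each class thus contains at most $d=6\sqrt M$ retained states.

*Interference between paths.*—We separate ladder terms from crossed terms, as in derivations of transport equations in random media [27]. Write $[n]$ for the class of state $n$. A path $\mathbf n=(n_1,\dots,n_t)$ has amplitude $A(\mathbf n)=\prod_sV_{n_sn_{s-1}}$ and phase $\prod_sz_{[n_s]}$, with $\sum|A|^2\le1$.

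A pair of paths contributes to $\mathbb EX_t$ only if $[m_s]=[n_{\pi(s)}]$ for all $s$, for some permutation $\pi$. Let $T_\pi$ be the sum of $A(\mathbf m)^*O_{m_tn_t}A(\mathbf n)$ over such pairs. For a given $\pi$, each path has at most $d^t$ partners.

The sum $\sum_\pi T_\pi$ overcounts only those paths that repeat a class. Their total weight $\sum|A|^2$ is at most $t^2d\varepsilon^2$. By Cauchy-Schwarz,

$$
\Big|\mathbb EX_t-\sum_\pi T_\pi\Big|\le t!\,t\,d^{t+1/2}\varepsilon\|O\|.
$$

For $\pi\ne\mathrm{id}$, let $u$ be the last index that $\pi$ moves, so that $\pi(u)<u$. Put $\mathcal P(O)=\sum_a\Pi_aO\Pi_a$. Summing over the indices after $u$ repeatedly applies the map $O\to V^\dagger\mathcal P(O)V$, and yields an operator $O'$ with $\|O'\|\le\|O\|$. We bound the factor $V_{n_un_{u-1}}$ by $\varepsilon$ and apply Cauchy-Schwarz over the remaining pairs:

$$
|T_\pi|\le\varepsilon\Big(\sum|A(n_1,\dots,n_{u-1})|^2|O'_{m_un_u}|^2\Big)^{1/2}\Big(\sum|A(m_1,\dots,m_u)|^2\Big)^{1/2}\le\varepsilon d^u\|O\|.
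$$

In the first sum, the class of $m_u$ is fixed by $n_1,\dots,n_{u-1}$. Each index $m_s$ then costs a factor $d$, and the sum over $n_u$ costs at most $\|O\|^2$.

*The ladder term.*—We have $T_{\rm id}=\mathrm{Tr}(O\omega_t)$, where $\omega_0=|\psi_0\rangle\langle\psi_0|$ and $\omega_s=\mathcal P(V\omega_{s-1}V^\dagger)$. The operator $O$ changes $P$ by $q=\pm1$ or $\pm2$, so $X_0=0$.

Within a class, such a change cannot be a pure boost. A boosted reflection requires $\ell(2P+q)\equiv0\pmod N$, which holds for at most $4d$ retained values of $P$. Since $\omega_{t-1}$ consists of blocks of size at most $d$, Eq. (S7) bounds the weight of each such value in $\omega_t$ by $d\varepsilon^2$. Hence $|T_{\rm id}|\le4d^2\varepsilon^2\|O\|$.

*Fluctuations.*—Let $\partial_a$ be the derivative with respect to $\arg z_a$, and put $\chi_s=(V^\dagger Z^\dagger)^{t-s}O\varphi_t$. Then $|\partial_aX_t|\le2\sum_{s=1}^t\|\Pi_a\chi_s\|\,\|\Pi_a\varphi_s\|$. The Poincaré inequality on the torus gives

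$$
\mathrm{Var}\,X_t\le\sum_a\mathbb E|\partial_aX_t|^2\le4td\|O\|^2\sum_{s=1}^t\mathbb E\max_n|\varphi_s(n)|^2.
$$

Let $p_s(n)$ be the sum of $|A|^2$ over paths of length $s$ ending at $n$. Then $p_s(n)\le\varepsilon^2$ and $\sum_np_s(n)\le1$. In $\varphi_s(n)^2$, at most $(2s)!\,d^{2s}$ pairs of paths share a monomial in $z$. Orthogonality of the monomials gives $\mathbb E|\varphi_s(n)|^4\le(2s)!\,d^{2s}p_s(n)^2$. Summing over $n$, we find $\mathbb E\max_n|\varphi_s(n)|^2\le(2sd)^s\varepsilon$.

*Proof of Result 3(a).*—In the time range of Eq. (8), $(2td)^t\le(\ln N)^{8t}\le N^{1/25}$, while $\varepsilon=N^{-1/15+o(1)}$. The preceding bounds then give $\mathbb EX_t^2\le N^{-1/40}$ for large $N$.

By Chebyshev's inequality, all the $|X_s|$ are below $(\ln N)^{-3}$, except for a set of $j$ with upper density less than $1/\ln N$. The right side of (S8) is $O((\ln N)^{-2})$, and Eq. (8) follows.

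*Proof of Result 3(b).*—As $c\to\infty$, each Bethe energy and normalized Bethe state converges, up to a phase, to its Tonks-Girardeau limit. At fixed $(z_a)$ the operator $U$ therefore converges strongly. Only finitely many times are involved, so it suffices to treat the limiting random model.

Since $\ell>N$, the corresponding fermions have distinct quasi-momenta. The accessible states are $I_i=I_i^0+\ell x_i$ with $\mathbf x\in\mathbb Z^N$. The squared amplitude of a step is $\prod_iJ_{x_i'-x_i}(\kappa)^2$, so $|A|^2$ is the path probability for independent random walks.

The numbers $I_i^0$ fill a proper arc modulo $\ell$. The accessible members of the class of $\mathbf x$ are therefore $\mathbf x$, its mirror image $\bar x_i=-x_{N+1-i}$, and their shifts by multiples of $(1,\dots,1)$.

Choose $\beta$ such that the characteristic function of one step, $\gamma=J_0(2\kappa\sin(\beta/2))$, lies in $(0,1)$. Call $\mathbf x$ and $\mathbf y$ *near* if

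$$
\Big|\frac1N\sum_ie^{i\beta(x_i-y_i)}\Big|>\frac{\gamma+\gamma^2}2.
$$

This relation is unchanged by shifting either point or reflecting both. Call a path $\mathbf x_0=0,\mathbf x_1,\dots,\mathbf x_t$ *good* if two conditions hold:

1. Each $\mathbf x_s$ is near $\mathbf x_{s-1}$, and the mean component of $\mathbf x_s-\mathbf x_{s-1}$ has modulus below $1/2$.
2. For $s\ge2$, $\mathbf x_s$ is near none of $\mathbf x_0,\dots,\mathbf x_{s-2},\bar{\mathbf x}_0,\dots,\bar{\mathbf x}_{s-1}$.

The average defining nearness has expectation $\gamma^{s-r}$ for the pair $(\mathbf x_s,\mathbf x_r)$, and $\gamma^{s+r}+O(1/N)$ for $(\mathbf x_s,\bar{\mathbf x}_r)$. Its terms are bounded and independent between the index pairs $\{i,N+1-i\}$. Hoeffding's inequality applies to these averages, and Chernoff's bound applies to the mean step. A path therefore first fails to be good at step $s$ with probability $O(se^{-bN})$, for some $b(\kappa)>0$.

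The phase monomial of a path records which classes it visits, a viewpoint taken from quantum query complexity [28]. For a good path this also fixes their order, because the next class is the only unused one with a member near the current point. The two conditions then fix the points themselves, up to reflection of the whole path. At most two good paths thus share a monomial, and for $t\ge2$ they end at different points. (For $t\le1$ the limiting distribution is exactly that of the walks.)

Split $\psi_t$ into the sum over good paths and the terms that first fail at step $s$. In each of the latter, the phase applied at step $s$ and all later evolution are unitary. Its mean squared norm is therefore at most twice the corresponding random walk probability, and

$$
\big(\mathbb E\|\psi_t-\psi_t^{\rm good}\|^2\big)^{1/2}\lesssim t^{3/2}e^{-bN/2}.
$$

Moreover, $\mathbb E|\psi_t^{\rm good}(\mathbf x)|^2$ is exactly the probability that the walks follow a good path ending at $\mathbf x$. Taking $a=b/6$ gives the total variation bound.

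Each walk has variance $\kappa^2t/2$ and kurtosis bounded uniformly in $t$. By Chebyshev's inequality, the energy per atom exceeds $2\kappa^2t/5$ with probability $1-O(1/N)$. Restricting to a finite set of states that carries nearly all of this probability, and taking $c$ large, gives the energy bound.
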